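\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[titletoc,title]{appendix}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{axiomalt}{Axiom}
\newenvironment{axiomp}[1]{\renewcommand\theaxiomalt{#1}\axiomalt}{\endaxiomalt}

\title{Bargaining without Delay:\\ Characterization and Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents who bargain under uncertainty can settle at once or wait until the uncertainty is resolved. A bargaining solution gives no benefit of delay if no agent ever prefers to wait. Perles and Maschler (1981) found a symmetric solution with this property for two agents, and Perles (1982) showed that there is none for three. We determine, for any number of agents, all efficient, scale-invariant and continuous solutions that give no benefit of delay. Either one agent makes an ultimatum against a random dictatorship, or two agents share everything by an asymmetric Perles-Maschler solution. We then ask how small the benefit of delay can be made when all $n$ agents are treated equally. The smallest worst-case factor is of order $\sqrt n$, and an explicit solution achieves this order. The factor is of order $n$ for the Nash and Kalai-Smorodinsky solutions and infinite for the relative utilitarian solution.
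\end{abstract}

\newpage
\section{Introduction}

Many agreements are negotiated before the parties know what there will be to divide. Creditors negotiate before the assets of a debtor have been valued. The partners in a joint venture negotiate before they know which of their projects will succeed. In each case the parties can sign a contingent contract today, or they can wait and bargain over whatever turns out to be feasible. An early agreement offers more possibilities, since it can trade a concession in one state against a gain in another. But it requires the consent of everyone, including those who expect to do better by waiting.

The standard bargaining solutions can make waiting very attractive. Suppose that a firm will have to divide a dollar with exactly one of $n-1$ potential claimants, each equally likely, and that everyone is risk neutral. Once the claimant is known, the solution of Nash (1950) gives the firm one half. If all $n$ parties negotiate in advance, it gives the firm the share $p$ that maximizes $p(1-p)^{n-1}$, which is $1/n$. The firm has every reason to stall.

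Peitler (2026) argues that a group should treat risk as a rational individual would. He imposes this requirement within each bargaining problem and arrives at the relative utilitarian (RU) solution. In this paper we study a requirement across problems. A rational individual never regrets making a contingent plan instead of deciding later. We ask that the same be true for every member of the group, and call this \textit{no benefit of delay} (\ref{NBD}). The axiom is the concavity condition of Myerson (1981). For scale-invariant solutions, it is the superadditivity axiom of Perles and Maschler (1981), who used it to characterize a solution for two agents. Perles (1982) showed that their axioms are incompatible with three agents, and raised the problem of finding a satisfactory generalization. His result leaves two questions. Which solutions become possible if the agents need not be treated equally? And if they must be treated equally, how close can one come?

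Our first result answers the first question for every number of agents. Exactly two kinds of solutions satisfy \ref{NBD} together with Pareto optimality, invariance and continuity. In an \textit{ultimatum solution}, all agents but one receive what they would get from a random dictatorship, and the remaining agent keeps all the gains from compromise. In an \textit{asymmetric Perles-Maschler solution}, two agents compromise and the others receive nothing. So the impossibility is not caused by the exactness of the symmetry axiom. As soon as three agents receive anything, a single agent must collect the entire surplus over a random dictatorship.

Our second result answers the second question up to a constant. The \textit{delay ratio} of a solution is the largest factor by which an agent can raise her expected utility by waiting. We construct an anonymous, efficient, invariant and continuous solution whose ratio is at most $\sqrt{2n}$. We also show that every anonymous, efficient and invariant solution has a ratio of at least $\sqrt n/21$. The same bounds describe how much efficiency has to be given up if one insists on \ref{NBD} and anonymity exactly.

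\subsection{Literature}

The closest papers are Perles and Maschler (1981) and Perles (1982). The solution of the former is one member of our second family, and the impossibility of the latter follows from our characterization (Corollary \ref{cor:perles}). Calvo and Guti\'errez (1994) extend the Perles-Maschler construction to $n$ agents, necessarily without superadditivity. Pallaschke and Rosenm\"uller (2007) define a solution for sums of simplices that is superadditive on a subclass of these problems. We are not aware of an earlier characterization for three or more agents, or of earlier bounds on approximate superadditivity.

Other papers change the remaining axioms. Myerson (1981) shows that concavity, Pareto optimality and independence of irrelevant alternatives lead to utilitarian or egalitarian rules, which require interpersonally comparable utilities. Peters (1986) and Ponsati and Watson (1997) study related conditions for bargaining over several issues. Chambers and Green (2004) describe the additive rules when utility is transferable. The RU solution is characterized by Pivato (2009), by Baris (2018), who weakens Myerson's linearity condition, and by Peitler (2026).

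Our proofs borrow several ideas. Perles and Maschler (1981) decompose two-agent problems into triangles. Mixtures of simplices in higher dimensions are the max-zonoids of Molchanov (2008), and Lemma \ref{lem:rep} is a signed version of the spectral representation used there. The transfer of a rule for transferable utility to general problems by means of utility weights is due to Shapley (1969). Here this structure is derived from the axioms. Our approximate solution uses the multilinear extension of Owen (1972).

\section{Axiomatization}\label{sec:ax}

There are $n\geq2$ agents, $N=\{1,\dots,n\}$, and the disagreement point is the origin. We write $u\gg v$ if $u_i>v_i$ for all $i$. For vectors $a$ and $u$, $au$ is the coordinatewise product, and $aS:=\{au:u\in S\}$. The indicator vector of $R\subseteq N$ is $\one_R$, with $\one:=\one_N$ and $e_i:=\one_{\{i\}}$.

Let $\cK$ be the family of compact convex sets $S\subset\R^n_+$ that contain some $u\gg0$ and are comprehensive, meaning that $u\in S$ and $0\leq v\leq u$ imply $v\in S$. A point $u\in S$ is \textit{weakly efficient} if no $v\in S$ has $v\gg u$. It is \textit{efficient} if no $v\in S\setminus\{u\}$ has $v\geq u$. Our domain $\cS$ consists of the sets in $\cK$ for which the two notions coincide. This is the usual domain of strictly comprehensive problems, and it is dense in $\cK$ in the Hausdorff metric. A \textit{solution} $f$ selects a point $f(S)\in S$ for every $S\in\cS$.

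The utopian point $m(S)$ is given by $m_i(S):=\max_{u\in S}u_i$. The \textit{face} $S|_R$ is the projection of $S$ on the coordinates in $R$. For $a\gg0$, $\Delta(a):=\conv\{0,a_1e_1,\dots,a_ne_n\}$ is the simplex with intercepts $a$.

Suppose that the problem will be $S_l$ with probability $p_l$, for finitely many $l$. By signing a contingent contract, the agents can reach any vector of expected utilities in $\sum_lp_lS_l$. By waiting, they obtain $\sum_lp_lf(S_l)$.

\begin{axiomp}{NBD}[No Benefit of Delay]\label{NBD}
For every finite lottery over problems,
\[f\Big(\sum_lp_lS_l\Big)\geq\sum_lp_lf(S_l).\]
\end{axiomp}

To measure violations, we define the \textit{delay ratio} $\rho(f)$ as the smallest $c$ such that $c\,f(\sum_lp_lS_l)\geq\sum_lp_lf(S_l)$ for every finite lottery, and as $\infty$ if there is no such $c$. Thus $\rho(f)\geq1$, with equality if and only if \ref{NBD} holds.

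The Nash solution $f^{\rm Nash}$ maximizes $\prod_iu_i$. The solution of Kalai and Smorodinsky (1975) is $f^{\rm KS}(S):=t(S)m(S)$, where $t(S):=\max\{t:t\,m(S)\in S\}$. Let $f^{\rm RU}$ be any selection from the maximizers of $\sum_iu_i/m_i(S)$.

\begin{proposition}\label{prop:classic}
$n/2\leq\rho(f^{\rm Nash})\leq n$, $\;n-1\leq\rho(f^{\rm KS})\leq n$, and $\rho(f^{\rm RU})=\infty$.
\end{proposition}

\begin{proof}
The first two solutions give every agent at least $m_i(S)/n$, and $m$ is additive. This yields the upper bounds. Both solutions are continuous on $\cK$, so we may use examples from $\cK$ for the lower bounds.

For the Nash solution, take the uniform lottery over the problems $\conv\{0,e_1,e_j\}+[0,\varepsilon]^n$, $j=2,\dots,n$. As $\varepsilon\to0$, the utility of Agent 1 tends to $1/2$ if she waits and to $1/n$ if she does not.

For the Kalai-Smorodinsky solution, take the even lottery over $[0,1]\times[0,\varepsilon]^{n-1}$ and $\Delta(\varepsilon,1,\dots,1)$. The two limits are $1/2$ and $1/(2(n-1))$.

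For the RU solution, take the even lottery over $S=\Delta(\varepsilon,\delta,\dots,\delta)$ and $T=\conv(\Delta(\one)\cup\{(1-\delta)e_1+2\delta e_2\})$, where $\delta$ is small relative to $\varepsilon$. In $T$, Agent 1 receives $1-\delta$. In the ex-ante problem, her weight is proportional to $1/(1+\varepsilon)$ and that of every other agent to $1/(1+\delta)$. All maximizers of this weighted sum in $T$ have $u_1=0$. So she obtains at least $(1-\delta)/2$ if she waits and at most $\varepsilon/2$ if she does not.
\end{proof}

The other axioms of our characterization are standard.

\begin{axiomp}{PO}[Pareto Optimality]\label{PO}
$f(S)$ is efficient in $S$ for every $S\in\cS$.
\end{axiomp}

\begin{axiomp}{INV}[Invariance]\label{INV}
$f(aS)=af(S)$ for every $S\in\cS$ and $a\gg0$.
\end{axiomp}

\begin{axiomp}{CONT}[Continuity]\label{CONT}
$f$ is continuous on $\cS$ in the Hausdorff metric.
\end{axiomp}

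Under \ref{INV}, \ref{NBD} is equivalent to superadditivity, $f(S+T)\geq f(S)+f(T)$. It then also says that nobody objects to negotiating two separate issues together.

We now define two families of solutions. Fix an agent $k$ and weights $w\in\R^n_+$ with $\sum_iw_i=1$. The \textit{ultimatum solution} with these parameters is
\[f_i(S)=w_im_i(S)\ \text{ for }i\neq k,\qquad f_k(S)=\max\{u_k:u\in S,\ u_i=w_im_i(S)\text{ for all }i\neq k\}.\]
This is the outcome when Agent $k$ makes a take-it-or-leave-it offer and a rejection leads to a random dictatorship with probabilities $w$. Dictatorships are the special case in which $w$ is a unit vector.

Next, fix two agents $i\neq j$ and numbers $\beta,\gamma\in(0,1)$. Let $u_j=\phi(u_i)$ describe the efficient frontier of the face $S|_{\{i,j\}}$. The \textit{asymmetric Perles-Maschler solution} with these parameters gives $0$ to all other agents and selects the point $(u_i,\phi(u_i))$ for which
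\[\int_0^{u_i}|\phi'(z)|^\gamma\,dz=\beta\int_0^{m_i(S)}|\phi'(z)|^\gamma\,dz.\]
For $n=2$ and $\beta=\gamma=1/2$, this is the solution of Perles and Maschler (1981).

\begin{theorem}\label{thm:char}
$f$ satisfies \ref{NBD}, \ref{PO}, \ref{INV} and \ref{CONT} if and only if $f$ is an ultimatum solution or an asymmetric Perles-Maschler solution.
\end{theorem}

The proof is in Appendix \ref{app:char}. We describe the idea for the case in which every agent receives a positive utility in some problem.

First, add a problem $T$ to a very large fixed problem, and let $L(T)$ be the resulting gain in utilities. The large problem acts like a market in which utility can be transferred at fixed rates. This makes $L$ additive. Moreover, $f_i(S)\leq L_i(aS)/a_i$ for all weights $a\gg0$, with equality for every agent when $a$ is normal to $S$ at $f(S)$. Hence the $n$ functions $a\mapsto L_i(aS)/a_i$ have a common minimizer, whatever $S$ is.

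Second, a common minimizer has to satisfy $n(n-1)$ first-order conditions, but there are only $n-1$ relative weights to adjust. So at most $n-1$ of the conditions can be independent. This translates into a system of linear differential equations for the values of $L$ on simplices.

Third, we solve the system. With two agents it is a single equation, whose solutions give the parameters $\beta$ and $\gamma$. With three or more, it forces all but one of the $n$ functions to be constant, which gives an ultimatum solution.

Continuity is only needed to pass from a dense class of problems to the whole domain. We call the problems in this class \textit{regular} and define them in Appendix \ref{app:tools}.

\begin{proposition}\label{prop:regular}
If $f$ satisfies \ref{NBD}, \ref{PO} and \ref{INV}, then there is an ultimatum solution or an asymmetric Perles-Maschler solution that agrees with $f$ on all regular problems.
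\end{proposition}

This recovers the impossibility of Perles (1982), which we state with the following axiom.

\begin{axiomp}{AN}[Anonymity]\label{AN}
$f(\pi S)=\pi f(S)$ for every $S\in\cS$ and every permutation $\pi$ of the coordinates.
\end{axiomp}

\begin{corollary}\label{cor:perles}
For $n\geq3$, no solution satisfies \ref{NBD}, \ref{PO}, \ref{INV} and \ref{AN}.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dense}, there are symmetric regular problems arbitrarily close to $\Delta(\one)$ and to $[0,1]^n$. By \ref{PO} and \ref{AN}, every agent receives about $1/n$ of her utopian utility in the former and about all of it in the latter. But each solution in Proposition \ref{prop:regular} gives some agent a constant fraction of her utopian utility.
\end{proof}

Theorem \ref{thm:char} also shows how rationality across problems relates to rationality within a problem. Under the no benefit of randomization axiom of Peitler (2026), a single-valued solution has to select a vertex of $\Delta(\one)$. Among the solutions in Theorem \ref{thm:char}, only the dictatorships do so.

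None of the four axioms in Theorem \ref{thm:char} can be dropped.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item The Nash solution violates only \ref{NBD}.
\item The random dictatorship $f(S)=m(S)/n$ violates only \ref{PO}.
\item The egalitarian solution, which selects the largest multiple of $\one$ in $S$, violates only \ref{INV}.
\item Give Agent 1 half the total length, measured along her axis, of the line segments in the efficient frontier of $S|_{\{1,2\}}$. Give Agent 2 as much as is then feasible, and the others $0$. The utility of Agent 1 is half the mass of the atoms of the measure $\nu_S$ in Appendix \ref{app:char}, so it is additive in $S$. This solution violates only \ref{CONT}.
\end{enumerate}

\section{Approximation}\label{sec:approx}

An arbitrator who has to treat three or more agents equally cannot use any of the solutions in Theorem \ref{thm:char}. She has to tolerate some benefit of delay or some inefficiency. In this section we determine how much.

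\subsection{The Solution}

For $\lambda\in\R^n_+$, let $h_S(\lambda):=\max_{u\in S}\lambda\cdot u$. In particular, $h_S(\one_R)$ is the largest total utility of the coalition $R$. Set $q:=\sqrt{2/n}$ and draw a random coalition as follows. First draw $s$ uniformly from $[0,q]$. Then include each agent in $R$ independently with probability $s$. Define
\[D_i(S):=\E\big[h_S(\one_{R\cup\{i\}})-h_S(\one_{R\setminus\{i\}})\big],\qquad \Lambda_i(S):=D_i(S)+\frac q2\,h_S(\one).\]
So $\Lambda_i$ credits an agent with her marginal contribution to a coalition of size about $\sqrt n$, plus a share of the total. It depends on the utility scales, and we remove this dependence by using the scales that are least favorable to the agent. Her \textit{claim} is
\[G_i(S):=\inf_{a\gg0}\frac{\Lambda_i(aS)}{a_i}.\]
The solution $f^*$ selects the largest multiple of the vector $G(S)$ that lies in $S$.

\begin{theorem}\label{thm:upper}
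$f^*$ satisfies \ref{PO}, \ref{INV}, \ref{CONT} and \ref{AN}, and $\rho(f^*)\leq\sqrt{2n}$.
\end{theorem}

\begin{proof}
First, $\Lambda_i$ is additive and positively homogeneous in $S$. As an infimum of such functions, $G_i$ is superadditive. By construction, $G$ is also invariant and anonymous.

Second, we show that $G(S)\geq f^{\rm KS}(S)$. Write $t=t(S)$ and $m=m(S)$. We have $h_S(\one_{R\cup\{i\}})\geq m_i$ and $h_S(\one_{R\setminus\{i\}})\leq\sum_{j\in R}m_j$, and each agent belongs to $R$ with probability $q/2$. Since $D_i(S)\geq0$, $t\leq1$ and $tm\in S$,
\[D_i(S)\geq tD_i(S)\geq tm_i-\frac q2\sum_jtm_j\geq tm_i-\frac q2h_S(\one).\]
Hence $\Lambda_i(S)\geq f_i^{\rm KS}(S)$. Applying this to $aS$ for all $a\gg0$ gives $G_i(S)\geq f_i^{\rm KS}(S)$.

Third, we show that $G(S)/\sqrt{2n}\in S$. Let $F(s)$ be the expectation of $h_S(\one_R)$ given $s$. Then $F'(s)$ is the sum of the expected marginal contributions given $s$ (Owen, 1972). So $\sum_iD_i(S)=F(q)/q\leq h_S(\one)/q$, and
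\[\sum_i\Lambda_i(S)\leq\Big(\frac1q+\frac{nq}2\Big)h_S(\one)=\sqrt{2n}\,h_S(\one).\]
Applying this to $aS$ gives $a\cdot G(S)\leq\sqrt{2n}\,h_S(a)$ for all $a\gg0$, which proves the claim.

The last two steps imply $f^*\leq G\leq\sqrt{2n}\,f^*$. Therefore,
\[\sum_lp_lf^*(S_l)\leq\sum_lp_lG(S_l)\leq G\Big(\sum_lp_lS_l\Big)\leq\sqrt{2n}\,f^*\Big(\sum_lp_lS_l\Big).\]
The point $f^*(S)$ is weakly efficient, so \ref{PO} holds. \ref{INV} and \ref{AN} are inherited from $G$.

Finally, normalize $a_i=1$ in the definition of $G_i$. Since $\Lambda_i(aS)\geq\frac q2a_jm_j(S)$ for every $j$, the infimum can be restricted to one bounded set of vectors $a$ for all problems near a given one. On this set, $\Lambda_i(aS)$ is continuous in $S$, uniformly in $a$. So $G$ is continuous. The same is true for the factor $\min\{h_S(\lambda)/(\lambda\cdot G(S)):\lambda\geq0,\ \lambda\cdot\one=1\}$ that turns $G(S)$ into $f^*(S)$.
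\end{proof}

\subsection{The Lower Bound}

Up to a constant factor, $f^*$ cannot be improved, even by a discontinuous solution.

\begin{theorem}\label{thm:lower}
If $f$ satisfies \ref{PO}, \ref{INV} and \ref{AN}, then $\rho(f)\geq\sqrt n/21$.
\end{theorem}

The proof is in Appendix \ref{app:lower} and rests on the following example. Each of $p$ agents has a private endowment worth $1/\sqrt p$. In addition, there are $\sqrt p$ units of a divisible good, and each small piece is valued by a random set of about $\sqrt p$ agents. Total utility is at most $2\sqrt p$, so some Agent $i$ receives at most $2/\sqrt p$ if everything is negotiated together.

Now separate the issue that consists of the endowments and the one unit that Agent $i$ values. Any other agent values only a small part of this unit. So Agent $i$ can be given all of it while everyone else keeps half of his utopian utility. If $f$ gave her a constant amount in this issue, she would gain a factor of order $\sqrt p$ from the separation.

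The axioms do not directly force $f$ to do so, because Agent $i$ is in a special position. We therefore embed the issue in a problem with about $3p$ agents in which every agent is in that position. The remaining step is to remove the influence of the additional agents, which we do by averaging over their utility scales.

\subsection{The Cost in Efficiency}

The arbitrator may prefer to keep \ref{NBD} and relax \ref{PO}. Call a solution $g$ \textit{$c$-efficient} if there are no $S\in\cS$ and $u\in S$ with $u\gg c\,g(S)$. The uniform random dictatorship is $n$-efficient and no better.

\begin{corollary}
There is a $\sqrt{2n}$-efficient solution that satisfies \ref{NBD}, \ref{INV}, \ref{CONT} and \ref{AN}. If a $c$-efficient solution satisfies \ref{NBD}, \ref{INV} and \ref{AN}, then $c\geq\sqrt n/21$.
\end{corollary}

\begin{proof}
For the first part, take $G/\sqrt{2n}$. For the second, let $g$ be such a solution and let $f(S)$ be the largest multiple of $g(S)\neq0$ in $S$. Then $f$ satisfies \ref{PO}, \ref{INV} and \ref{AN}, and $g\leq f\leq cg$. As in the proof of Theorem \ref{thm:upper}, $\rho(f)\leq c$. Now apply Theorem \ref{thm:lower}.
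\end{proof}

\section{Conclusion}

We have asked when an efficient and scale-invariant bargaining solution leaves no agent with a reason to wait. Two agents can share the gains from compromise in many ways without creating such a reason. If three or more agents are to receive anything, all of these gains must go to one of them. Equal treatment therefore has a cost, which can be paid in incentives to delay or in efficiency. In both cases it is a factor of order $\sqrt n$.

We have not determined the constant, and the bound of Theorem \ref{thm:lower} is informative only for large groups.\footnote{The smallest ratio does exceed 1 for every $n\geq3$. The solutions that satisfy \ref{PO}, \ref{INV}, \ref{AN} and $\rho(f)\leq c$ form a closed subset of the compact product of all efficient frontiers. So the smallest ratio is attained, and Corollary \ref{cor:perles} applies.} It also remains open whether a smaller ratio is possible when the agents only divide private goods, since the embedding in Appendix \ref{app:lower} makes use of general convex problems.

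\begin{appendices}

\section{}\label{app:tools}

This appendix defines regular problems and represents them as signed mixtures of simplices.

We use standard facts on support functions. The functions $h_S$ with $S\in\cK$ are exactly the convex, nondecreasing, positively homogeneous functions $h$ on $\R^n_+$ with $h(e_j)>0$ for all $j$. The function $h_S$ determines $S$, $h_{S+T}=h_S+h_T$, and $h_{aS}(\lambda)=h_S(a\lambda)$. We say that $\lambda\in\R^n_+\setminus\{0\}$ \textit{supports} $S$ at $u\in S$ if $\lambda\cdot u=h_S(\lambda)$. A point is weakly efficient if and only if some $\lambda$ supports $S$ at that point.

\begin{lemma}\label{lem:domain}
A set $S\in\cK$ belongs to $\cS$ if and only if $u_j=0$ whenever $\lambda$ supports $S$ at $u$ and $\lambda_j=0$.
\end{lemma}

\begin{proof}
If $\lambda$ supports $S$ at $u$ and $\lambda_j=0<u_j$, then $u-u_je_j$ is weakly efficient but not efficient. Conversely, let $\lambda$ support $S$ at $u$, and let $v\in S$ satisfy $v\geq u$ and $v_j>u_j$. Then $\lambda$ supports $S$ at $v$, and $\lambda_j=0<v_j$.
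\end{proof}

It follows that sums, rescalings and faces of problems are again problems.

Call $S\in\cK$ \textit{insensitive} if there is an $\eta\in(0,1)$ such that $h_S(\lambda)=h_S(\lambda-\lambda_je_j)$ whenever $\lambda_j\leq\eta\max_l\lambda_l$. In this case,
\begin{equation}\label{eq:insens}
\text{if $\lambda$ supports $S$ at $u$ and $u_j>0$, then }\lambda_j\geq\eta\max_l\lambda_l.
\end{equation}
Otherwise we would have $h_S(\lambda)=h_S(\lambda+te_j)\geq h_S(\lambda)+tu_j$ for small $t>0$. In particular, $S\in\cS$.

Call $S$ \textit{regular} if it is insensitive and $h_S$ is infinitely differentiable on $\{\lambda\gg0\}$. Sums and rescalings of regular problems are regular.

Given $\varepsilon>0$, let $\xi_1,\dots,\xi_n$ be independent, with a common smooth density that is supported in $[1,1+\varepsilon]$. The \textit{smoothing} $\widetilde S$ of $S$ is defined by $h_{\widetilde S}(\lambda):=\E\,h_S(\xi\lambda)$. It satisfies $S\subseteq\widetilde S\subseteq(1+\varepsilon)S$. Smoothing commutes with sums, rescalings, permutations and taking faces.

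\begin{lemma}\label{lem:dense}
Every polytope in $\cS$ is insensitive, and the smoothing of an insensitive set is regular. Every $S\in\cK$ is a limit of regular problems, which can be taken symmetric if $S$ is symmetric.
\end{lemma}

\begin{proof}
Let $v$ be a vertex of a polytope $S\in\cS$, with $v_j>0$. The vectors $\lambda$ with $\max_l\lambda_l=1$ that support $S$ at $v$ form a compact set, on which $\lambda_j>0$ by Lemma \ref{lem:domain}. Choose $\eta$ below all these values, for all $v$ and $j$. If $\lambda_j\leq\eta\max_l\lambda_l$, then a maximizing vertex has $v_j=0$, so setting $\lambda_j$ to zero does not change $h_S$.

The smoothing of an insensitive set is insensitive with the constant $\eta/(1+\varepsilon)$. Its support function is smooth because it is a convolution in the variables $\log\lambda_j$.

Finally, for $S\in\cK$, replace each argument $\lambda_j$ of $h_S$ by $\max\{\lambda_j,\eta\max_l\lambda_l\}$. This gives the support function of an insensitive set, which tends to $S$ as $\eta\to0$. Now smooth this set. Both operations preserve symmetry.
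\end{proof}

From now on, $x$ and $y$ denote vectors in $\R^{n-1}$ with coordinates indexed by $2,\dots,n$. We set $x_1:=0$ and $e^x:=(1,e^{x_2},\dots,e^{x_n})$. For a continuous function $\mu$ with compact support, let
\[h_\mu(\lambda):=\int\max_{j\in N}\big(e^{x_j}\lambda_j\big)\,\mu(x)\,dx.\]
If $\mu\geq0$, this is the support function of a set $\Delta_\mu$, which is a mixture of the simplices $\Delta(e^x)$. Unless $\mu=0$, this set is insensitive, and it is regular if $\mu$ is smooth. A \textit{test function} is a smooth function with compact support.

\begin{lemma}\label{lem:rep}
For every regular $S$ there is a unique test function $\mu$, possibly with negative values, such that $h_S=h_\mu$.
\end{lemma}

\begin{proof}
For any test function $\mu$ and $\lambda\gg0$,
\begin{equation}\label{eq:cdf}
\frac{\partial h_\mu}{\partial\lambda_1}(\lambda)=\int_{x\leq y}\mu(x)\,dx,\qquad\text{where }y_j=\log(\lambda_1/\lambda_j).
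\end{equation}
This proves uniqueness.

For existence, let $\Phi(y)$ be the value of $\partial h_S/\partial\lambda_1$ at $\lambda=e^{-y}$, and let $\mu:=\partial^{n-1}\Phi/\partial y_2\cdots\partial y_n$. Then $\mu(y)$ is a multiple of $\partial^nh_S/\partial\lambda_1\cdots\partial\lambda_n$ at $e^{-y}$. This derivative vanishes whenever $\min_l\lambda_l<\eta\max_l\lambda_l$, so $\mu$ is a test function. Moreover, $\Phi(y)=0$ if some $y_j<\log\eta$. Hence $\Phi(y)=\int_{x\leq y}\mu(x)\,dx$. By (\ref{eq:cdf}) and homogeneity, $h_S-h_\mu$ does not depend on $\lambda_1$.

If the other coordinates are fixed and $\lambda_1$ is large, then $h_S-h_\mu=\lambda_1(m_1(S)-\int\mu)$. This is independent of $\lambda_1$ only if it is zero. So $h_S=h_\mu$ for $\lambda\gg0$, and everywhere by continuity.
\end{proof}

We call $\mu$ the \textit{density} of $S$. Densities add when problems are added, and the density of $e^yS$ is $\mu(\cdot-y)$. For $p\geq2$, the density of the face $S|_{\{1,\dots,p\}}$ is obtained by integrating $\mu$ over $x_{p+1},\dots,x_n$.

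\section{}\label{app:char}

This appendix proves Theorem \ref{thm:char} and Proposition \ref{prop:regular}.

\medskip\noindent\textit{The solutions satisfy the axioms.}
Consider an ultimatum solution. It is well defined because $(w_im_i(S))_{i\in N}\in S$. The selected point is weakly efficient, so \ref{PO} holds, and \ref{INV} is clear. The point $f(S)+f(T)\in S+T$ gives $w_im_i(S+T)$ to every $i\neq k$, so it is at most $f(S+T)$. If $S_l\to S$, then every limit point of $f(S_l)$ is weakly efficient in $S$ and gives $w_im_i(S)$ to every $i\neq k$. As $S\in\cS$, it equals $f(S)$. This proves \ref{CONT}.

Now consider an asymmetric Perles-Maschler solution, say for Agents 1 and 2. An efficient point of the face is weakly efficient in $S$, so \ref{PO} holds. Rescaling multiplies both integrals in the definition by the same constant, so \ref{INV} holds.

For \ref{NBD}, let $\nu_S$ be the image of Lebesgue measure on $(0,m_1(S))$ under the nondecreasing map $|\phi'|$. It is a measure on $(0,\infty)$, and the face has the support function
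\begin{equation}\label{eq:triangles}
h(\lambda_1,\lambda_2)=\int\max\{\lambda_1,s\lambda_2\}\,d\nu_S(s).
\end{equation}
Since $\nu_S((0,\sigma])$ is the right derivative of $h(\cdot,1)$ at $\sigma$, we have $\nu_{S+T}=\nu_S+\nu_T$.

Think of $\nu_S$ as a supply of goods. Good $s$ is worth $1$ to Agent 1 and $s$ to Agent 2, and it has the price $s^\gamma$. The solution gives Agent 1 the goods with the lowest $s$, up to the share $\beta$ of the total value, and gives the rest to Agent 2. Utility per unit of money is $s^{-\gamma}$ for Agent 1 and $s^{1-\gamma}$ for Agent 2. So each agent gets a best affordable bundle:
\begin{align*}
f_1(S)&=\max\Big\{\textstyle\int d\nu:\ 0\leq\nu\leq\nu_S,\ \int s^\gamma d\nu\leq\beta\int s^\gamma d\nu_S\Big\},\\
f_2(S)&=\max\Big\{\textstyle\int s\,d\nu:\ 0\leq\nu\leq\nu_S,\ \int s^\gamma d\nu\leq(1-\beta)\int s^\gamma d\nu_S\Big\}.
\end{align*}
The sum of bundles that are affordable in $S$ and in $T$ is affordable in $S+T$. Hence $f$ is superadditive.

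For \ref{CONT}, let $S_l\to S$. The concave frontiers converge, so $\phi_l'\to\phi'$ almost everywhere, where we extend the derivatives by zero. The functions $|\phi'_l|^\gamma$ are bounded in $L^{1/\gamma}$ and $\gamma<1$, so they converge in $L^1$. The integral $\int_0^{u_1}|\phi'|^\gamma$ is strictly increasing on $[0,m_1(S)]$. Therefore the selected points converge.

\medskip\noindent\textit{Proof of Proposition \ref{prop:regular}.}
Let $f$ satisfy \ref{NBD}, \ref{PO} and \ref{INV}. Then $f$ is superadditive and positively homogeneous. All problems in this proof are regular.

Let $J$ be the set of agents who receive a positive utility in some regular problem. If $|J|=1$, then $f$ is a dictatorship on regular problems by \ref{PO}. So let $J=\{1,\dots,r\}$ with $r\geq2$. By superadditivity, there is a problem $S^1$ with $\delta:=\min_{i\in J}f_i(S^1)>0$.

Write $\lambda(y):=e^y\one_J$. We call $y$ a \textit{normal} for $S$ if $y_j=0$ for $j>r$ and $\lambda(y)$ supports $S$ at $f(S)$. The point $f(S)$ is efficient in the face $S|_J$. By Lemma \ref{lem:domain}, a normal therefore exists whenever $f_i(S)>0$ for all $i\in J$.

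\medskip\noindent\textit{Step 1: Normals near $S^1$.}
Let $\eta$ be the insensitivity constant of $S^1$, and let
\[K:=\{y:\ |y_j|\leq\log(1/\eta)\text{ for }j\leq r,\ y_j=0\text{ for }j>r\}.\]
Call $T$ \textit{small} if $m_j(T)<\delta$ for all $j$. If $T$ is small, then $S^1+T$ has a normal, and all its normals lie in $K$. To see the latter, write $f(S^1+T)=u+v$ with $u\in S^1$ and $v\in T$. Then $u_j>0$ for all $j\in J$, and any vector that supports $S^1+T$ at $u+v$ supports $S^1$ at $u$. Now apply (\ref{eq:insens}).

Take a small $T=\Delta_\mu$, where $\mu\geq0$ is a test function that is positive on $K$. We claim that $S^1+T$ has only one normal. If $y\neq y'$ were both normals, then $h_{S^1+T}$ would be additive on the pair $\lambda(y),\lambda(y')$. Since $h_{S^1}$ and $h_T$ are subadditive, $h_T$ would be additive on this pair too. But at $x=-(y+y')/2\in K$, the vectors $e^x\lambda(y)$ and $e^x\lambda(y')$ are nonconstant and reciprocal on $J$. They have no common largest coordinate. So the integrand of $h_\mu$ is strictly subadditive near $x$, a contradiction.

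By rescaling $S^1+T$, we obtain a problem $S^0$ such that $u^0:=f(S^0)$ is positive on $J$ and $0$ is the only normal.

\medskip\noindent\textit{Step 2: An additive upper bound.}
For any problem $T$ and $i\in J$, define
\[L_i(T):=\lim_{t\to\infty}\big[f_i(tS^0+T)-tu_i^0\big].\]
By superadditivity, the bracket is nondecreasing in $t$ and at least $f_i(T)$. Its sum over $J$ is at most $h_T(\one_J)$. So the limit exists and $L_i(T)\geq f_i(T)$. We claim that
\begin{equation}\label{eq:sumL}
\sum_{i\in J}L_i(T)=h_T(\one_J).
\end{equation}

Suppose not. Choose $v\in T|_J$ with $\sum_Jv_i=h_T(\one_J)$, and $\varepsilon>0$ such that $d:=L(T)+\varepsilon\one_J-v$ has a negative sum. Since $u^0$ is positive on $J$ and $S^0$ is comprehensive, every outer normal vector of $S^0|_J$ at $u^0$ is nonnegative. By Lemma \ref{lem:domain} and Step 1, it is a multiple of $\one_J$. So the convex cone of feasible directions at $u^0$ is dense in the half-space $\{z:\sum_Jz_i\leq0\}$, and it contains the interior of this half-space. Hence $u^0+d/t\in S^0|_J$ for large $t$. Then $tu^0+L(T)+\varepsilon\one_J$ is feasible in $tS^0+T$ and dominates $f(tS^0+T)$. This contradicts \ref{PO} and proves (\ref{eq:sumL}).

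Each $L_i$ is positively homogeneous. It is superadditive because $f(2tS^0+T+T')\geq f(tS^0+T)+f(tS^0+T')$. By (\ref{eq:sumL}), the sum of the $L_i$ is additive. So each $L_i$ is additive.

\medskip\noindent\textit{Step 3: First-order conditions.}
The densities of regular problems form a convex cone that contains all nonzero nonnegative test functions. Hence $L_i$ extends to a linear functional on test functions. This functional is nonnegative on nonnegative functions, so it is a measure. By (\ref{eq:sumL}), these measures sum to $M(x)\,dx$, where $M(x):=\max_{j\in J}e^{x_j}$. So there are functions $\ell_i\geq0$ such that
\[\sum_{i\in J}\ell_i=M\qquad\text{and}\qquad L_i(S)=\int\ell_i(x)\mu(x)\,dx\quad\text{if $S$ has density }\mu.\]

For such an $S$ and $i\in J$, define the smooth function
\[g_i(y):=e^{-y_i}L_i(e^yS)=e^{-y_i}\int\ell_i(x)\mu(x-y)\,dx.\]
By \ref{INV}, $g_i(y)\geq f_i(S)$ for all $y\in\R^{n-1}$. By (\ref{eq:sumL}), $\sum_Je^{y_i}g_i(y)=h_S(\lambda(y))$. Therefore,
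\begin{equation}\label{eq:equal}
g_i(y)=f_i(S)\quad\text{for all }i\in J\text{ if $y$ is a normal for }S.
\end{equation}
So a normal minimizes all the $g_i$ at once.

Let $\partial_j$ be the derivative with respect to $x_j$ in the sense of distributions, and let $\delta_{ij}$ be the Kronecker symbol. Then $\partial g_i/\partial y_j=e^{-y_i}\langle(\partial_j-\delta_{ij})\ell_i,\mu(\cdot-y)\rangle$. Let $W$ be the linear span of the distributions $(\partial_j-\delta_{ij})\ell_i$, for $i\in J$ and $2\leq j\leq n$. We have shown that
\begin{equation}\label{eq:foc}
\langle\omega,\mu(\cdot-y)\rangle=0\quad\text{for all }\omega\in W\text{ if $y$ is a normal for }S.
\end{equation}

\medskip\noindent\textit{Step 4: $\dim W\leq r-1$.}
Suppose that $\omega_1,\dots,\omega_r\in W$ are linearly independent. For each $y\in K$, there are $r$ nonnegative test functions $\varphi_d$ for which the matrix $(\langle\omega_s,\varphi_d(\cdot-y)\rangle)_{s,d}$ is invertible, because nonnegative test functions span all test functions. The matrix remains invertible near $y$. By compactness, there are nonzero nonnegative test functions $\varphi_1,\dots,\varphi_D$ such that the corresponding $r\times D$ matrix $A(y)$ has rank $r$ for every $y\in K$.

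For all sufficiently small $\theta\in(0,\infty)^D$, the problem $S^1+\sum_d\theta_d\Delta_{\varphi_d}$ has a normal $y\in K$ by Step 1. By (\ref{eq:foc}),
\[b(y)+A(y)\theta=0,\]
where $b$ is a smooth function that depends only on $S^1$ and the $\omega_s$. Near any point of $K$, this equation expresses $r$ coordinates of $\theta$ as a smooth function of the other $D-r$ coordinates and of $(y_2,\dots,y_r)$. So all these $\theta$ lie in finitely many smooth images of open subsets of $\R^{D-1}$. Such a union has measure zero in $\R^D$, a contradiction.

\medskip\noindent\textit{Step 5: The structure of $W$.}
Let $\mathcal P$ be the ring of real polynomials in $\partial_2,\dots,\partial_r$. Call a distribution \textit{free} if no nonzero element of $\mathcal P$ annihilates it.

The function $M$ is free. Indeed, $(1-\partial_2-\dots-\partial_r)M$ is the indicator function of $\{x_2<0,\dots,x_r<0\}$. Applying $\partial_2\cdots\partial_r$ gives, up to sign, the Dirac mass in the variables $x_2,\dots,x_r$, which is free. If each $\ell_i$ had a nonzero annihilator, the product of these would annihilate $M$. So some $\ell_k$ is free.

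For $i\in J$, let $V_i\subset\mathcal P$ be the linear span of the operators $\partial_j-\delta_{ij}$, $2\leq j\leq r$. It has dimension $r-1$ and contains no nonzero constant. We have $V_i\ell_i\subseteq W$ for all $i\in J$. Since $\ell_k$ is free, Step 4 implies
\begin{equation}\label{eq:W}
W=V_k\ell_k.
\end{equation}

Next we show that no $\ell_i$ depends on $x_j$ for $j>r$. Choose a nonzero $v_i\in V_i$ for each $i\in J$, and let $\pi$ be their product. By (\ref{eq:W}), $\partial_j\ell_k=v\ell_k$ for some $v\in V_k$. The operator $\partial_j-v$ annihilates $\ell_k$, hence $W$, and hence every $\pi\ell_i$. Summing over $i$ and using $\partial_jM=0$ gives $v\pi M=0$. So $v=0$, and $\partial_j$ annihilates $W$. For any $i\in J$, write $\partial_j\ell_i=v'\ell_k$ with $v'\in V_k$. Then $v_iv'\ell_k=\partial_j(v_i\ell_i)=0$. So $v'=0$ and $\partial_j\ell_i=0$.

\medskip\noindent\textit{Step 6: The case $r\geq3$.}
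Fix $i\in J\setminus\{k\}$. By (\ref{eq:W}), there is a linear map $\tau:V_i\to V_k$ with $v\ell_i=\tau(v)\ell_k$. Computing $vv'\ell_i$ in two ways and using that $\ell_k$ is free, we obtain
\[v'\tau(v)=v\,\tau(v')\quad\text{in }\mathcal P,\text{ for all }v,v'\in V_i.\]
As $r\geq3$, we can choose $v$ and $v'$ linearly independent. They are non-proportional polynomials of degree one, so $v$ divides $\tau(v)$ by unique factorization. Hence $\tau(v)=cv$ for a constant $c$, and the displayed identity gives $\tau(v')=cv'$ for all $v'\in V_i$.

If $c\neq0$, then $V_i\subseteq V_k$. This is impossible, since for $j\in\{i,k\}\setminus\{1\}$ the operators $\partial_j-\delta_{ij}$ and $\partial_j-\delta_{kj}$ differ by a nonzero constant. So $V_i\ell_i=0$. Together with Step 5, this shows that $e^{-x_i}\ell_i$ is a constant $w_i\geq0$. Thus $L_i(S)=w_im_i(S)$ for every $S$.

Applying (\ref{eq:sumL}) to problems that tend to $\Delta(\one)$ gives $\sum_{i\in J\setminus\{k\}}w_i\leq1$. Set $w_i:=0$ for $i\notin J$, and choose $w_k$ such that the weights sum to one. By (\ref{eq:equal}) and \ref{PO}, $f$ agrees with this ultimatum solution on every problem that has a normal.

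\medskip\noindent\textit{Step 7: The case $r=2$.}
By Step 5, $\ell_1$ and $\ell_2$ are functions of one variable, which we write as $x$. Let $\chi$ be the indicator function of $\{x<0\}$. Since $\ell_1+\ell_2=\max\{1,e^x\}$, we have $\ell_2'-\ell_2=\ell_1-\chi-\ell_1'$. So the one-dimensional space $W$ contains $\ell_1'$ and $\ell_1-\chi$.

For a problem $S$, let $\hat\mu$ be the density of $S|_{\{1,2\}}$. By (\ref{eq:triangles}), $\nu_S$ is the image of $\hat\mu(x)\,dx$ under $x\mapsto e^x$. In particular, $\hat\mu\geq0$. For $S=S^1$, the functions $g_1$ and $g_2$ are bounded below by $\delta$. This rules out $\ell_1=\chi$, which would give $g_1(y)=0$ for large $y_2$.

Hence $\ell_1'=\gamma(\ell_1-\chi)$ for some $\gamma\in\R$. So $\ell_1$ has a continuous version, and for some $\beta\in\R$,
\[\ell_1(x)=\beta e^{\gamma x}\ \text{ for }x\geq0,\qquad \ell_1(x)=1-(1-\beta)e^{\gamma x}\ \text{ for }x\leq0.\]
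Let $I:=\int e^{\gamma x}\hat\mu(x)\,dx>0$, computed for $S^1$. Then $g_1(y)=\beta Ie^{\gamma y_2}$ for large $y_2$, and $g_2(y)=(1-\beta)Ie^{(\gamma-1)y_2}$ for very negative $y_2$. The lower bound $\delta$ gives $0<\beta<1$ and $0\leq\gamma\leq1$.

If $\gamma=0$, then $\ell_1=\beta$. If $\gamma=1$, then $\ell_2=(1-\beta)e^x$. In both cases we obtain an ultimatum solution as in Step 6.

If $0<\gamma<1$, let $y$ be a normal for $S$. Condition (\ref{eq:foc}) with $\omega=\ell_1-\chi$ reads
\[\beta\int_{x>-y_2}e^{\gamma x}\hat\mu(x)\,dx=(1-\beta)\int_{x<-y_2}e^{\gamma x}\hat\mu(x)\,dx.\]
By (\ref{eq:triangles}), the point supported by $\lambda(y)$ gives Agent 1 exactly the goods $s<e^{-y_2}$. The equation says that these goods make up the share $\beta$ of $\int s^\gamma d\nu_S$. So $f(S)$ is the asymmetric Perles-Maschler solution with parameters $\beta$ and $\gamma$.

\medskip\noindent\textit{Step 8: The remaining problems.}
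We have found a solution $f'$ in one of the two families that agrees with $f$ on all problems with a normal. For any regular $S$ and $\varepsilon>0$, the problem $S+\varepsilon S^1$ has a normal. So $f'(S+\varepsilon S^1)=f(S+\varepsilon S^1)\geq f(S)$. As $f'$ is continuous, $f'(S)\geq f(S)$, and \ref{PO} gives equality. This proves Proposition \ref{prop:regular}.

\medskip
If $f$ also satisfies \ref{CONT}, then $f=f'$ on all of $\cS$ by Lemma \ref{lem:dense}. This completes the proof of Theorem \ref{thm:char}.\qed

\section{}\label{app:lower}

This appendix proves Theorem \ref{thm:lower}. Let $f$ satisfy \ref{PO}, \ref{INV} and \ref{AN}, and suppose that $c:=\rho(f)$ is finite. Since $c\geq1$, we may assume $n\geq3$. By \ref{INV},
\begin{equation}\label{eq:csuper}
c\,f\Big(\sum_lS_l\Big)\geq\sum_lf(S_l)
\end{equation}
for any finitely many problems. Let $p:=\lfloor n/3\rfloor+1$, $P:=\{1,\dots,p\}$, $Q:=N\setminus P$ and $\kappa:=1/\sqrt p$. Fix a small $\varepsilon>0$, which is also used for smoothing.

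\medskip\noindent\textit{Step 1: A problem for the agents in $P$.}
For $R\subseteq P$, let $\Delta^R\subset\R^P$ be the simplex with intercepts $1$ on $R$ and $\varepsilon$ on $P\setminus R$. Let $R$ be random and contain each member of $P$ independently with probability $\kappa$. Define the following polytopes, where expectations are finite weighted sums of sets:
\begin{align*}
C&:=\kappa\sum_{j\in P}\Delta^{\{j\}}, & T&:=C+\frac1\kappa\,\E[\Delta^R],\\
A_i&:=C+\E[\Delta^R\mid i\in R], & A_i'&:=\frac{1-\kappa}\kappa\,\E[\Delta^R\mid i\notin R].
\end{align*}
For every $i\in P$,
\begin{equation}\label{eq:T}
T=A_i+A_i',\qquad h_T(\one_P)\leq\kappa p+1/\kappa=2\sqrt p.
\end{equation}

The set $A_i$ contains the point that gives $1+\kappa$ to Agent $i$ and $\kappa$ to every other agent. We have $m_i(A_i)\geq1$. As $\varepsilon\to0$, $m_i(A_i)\to1+\kappa$ and $m_j(A_i)\to2\kappa$ for $j\neq i$. Hence $A_i$ contains $\tau\,m(A_i)$, for a number $\tau$ that tends to $1/2$.

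Let $A$ be $A_i$ rescaled such that all utopian utilities equal $1$. We call Agent $i$ the \textit{center} of $A$. The set $A$ is symmetric in the other $p-1$ agents, and up to the names of the agents it does not depend on $i$.

\medskip\noindent\textit{Step 2: A problem in which every agent is a center.}
Choose disjoint groups $H_0,H_1,H_2\subset N$, each of size $p-1$. For $i\in H_s$, set $H(i):=H_{s+1}$, with indices modulo $3$. At most two agents are left over. For these, set $H(i):=H_0$ and $H(i):=H_1$, respectively.

Let $A^{(i)}\subset\R^n$ be the copy of $A$ on the coordinates $\{i\}\cup H(i)$ with center $i$, and let
\[B:=\conv\bigcup_{i\in N}A^{(i)}.\]
This is a comprehensive polytope with $m(B)=\one$. It belongs to $\cS$ by Lemma \ref{lem:domain}, because a point at which $\lambda$ supports $B$ is a convex combination of points at which a nonzero restriction of $\lambda$ supports one of the copies.

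The face of $B$ on $\{i\}\cup H(i)$ is $A^{(i)}$. To see this, project another copy $A^{(j)}$ on these coordinates. If $H(j)=H(i)$, the projection is the face of $A^{(i)}$ on $H(i)$. Otherwise the two copies share at most one coordinate, since $i\in H(j)$ and $j\in H(i)$ cannot both hold. The projection is then contained in a unit segment on one axis, which lies in $A^{(i)}$.

Three suitable copies cover all agents, so $\frac\tau3\one\in B\subseteq\widetilde B$. By \ref{PO}, some agent $i_0$ has $f_{i_0}(\widetilde B)\geq\tau/3$.

Now fix $i\in P$. Permute the agents such that $i_0$ becomes $i$ and $H(i_0)$ becomes $P\setminus\{i\}$. Then multiply the coordinates in $P$ by $m(A_i)$. By \ref{AN}, \ref{INV} and Lemma \ref{lem:dense}, this turns $\widetilde B$ into a regular problem $B_i$ with
\begin{equation}\label{eq:Bi}
B_i|_P=\widetilde{A_i},\qquad f_i(B_i)\geq\tau/3.
\end{equation}

\medskip\noindent\textit{Step 3: Averaging over the scales of the agents in $Q$.}
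Let $X$ and $B_i'$ be regular problems with $X|_P=\widetilde T$ and $B_i'|_P=\widetilde{A_i'}$. They can be obtained by taking the convex hull of $T$, or of $A_i'$, with the unit simplex in $\R^Q$ and then smoothing.

Let $\psi_i$ be the density of $X$ minus the density of $B_i+B_i'$. By (\ref{eq:T}) and (\ref{eq:Bi}), these two problems have the same face on $P$. Write $x=(x_P,x_Q)$, where $x_P=(x_2,\dots,x_p)$. By Lemma \ref{lem:rep},
\begin{equation}\label{eq:marginal}
\int\psi_i(x_P,x_Q)\,dx_Q=0\quad\text{for every }x_P.
\end{equation}

Choose $b$ such that all $\psi_i$ are supported in $[-b,b]^{n-1}$. Average the translates $\psi_i(\cdot-y)$ over all $y$ with $y_P=0$ and $y_Q\in[0,t]^Q$. The average is of order $t^{-|Q|}$ in absolute value. It vanishes if $x_P\notin[-b,b]^{p-1}$ or $x_Q\notin[-b,t+b]^Q$. By (\ref{eq:marginal}), it also vanishes if $x_Q\in[b,t-b]^Q$. The remaining region has volume $O(t^{|Q|-1})$, so the $L^1$ norm of the average is $O(1/t)$.

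We take $t$ large and replace the cube by a fine grid. This gives a finite set $Y$ of vectors with $y_P=0$ such that
\[\bar\psi_i:=\frac1{|Y|}\sum_{y\in Y}\psi_i(\cdot-y)\quad\text{satisfies}\quad\|\bar\psi_i\|_{L^1}\leq\frac{\varepsilon e^{-b}}p\quad\text{for all }i\in P.\]

For a problem $S$, write $\overline S:=\frac1{|Y|}\sum_{y\in Y}e^yS$. Let $Z_i^+$ and $Z_i^-$ be the mixtures of simplices given by the positive and the negative part of $\bar\psi_i$. Each of them is a problem or $\{0\}$. Comparing support functions gives
\begin{equation}\label{eq:common}
\overline X+Z_i^-=\overline{B_i}+\overline{B_i'}+Z_i^+.
\end{equation}
Moreover, $h_{Z_i^-}(\one_P)\leq e^b\|\bar\psi_i\|_{L^1}\leq\varepsilon/p$.

\medskip\noindent\textit{Step 4: The bound.}
Consider the problem $U:=\overline X+\sum_{j\in P}Z_j^-$. By (\ref{eq:common}), for every $i\in P$, $U$ is the sum of the problems $e^yB_i/|Y|$, $y\in Y$, and of one further problem. Since $y_i=0$, (\ref{eq:csuper}), \ref{INV} and (\ref{eq:Bi}) give
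\[c\,f_i(U)\geq\frac1{|Y|}\sum_{y\in Y}f_i(e^yB_i)=f_i(B_i)\geq\frac\tau3.\]
On the other hand, by (\ref{eq:T}),
\[\sum_{i\in P}f_i(U)\leq h_U(\one_P)\leq2(1+\varepsilon)\sqrt p+\varepsilon.\]
Hence $c\,(2(1+\varepsilon)\sqrt p+\varepsilon)\geq p\tau/3$. Letting $\varepsilon\to0$ and using $p>n/3$, we obtain
\[c\geq\frac{\sqrt p}{12}>\frac{\sqrt n}{12\sqrt3}>\frac{\sqrt n}{21}.\]
This completes the proof of Theorem \ref{thm:lower}.\qed

\end{appendices}

\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}
\item Baris, O. F. (2018). Timing effect in bargaining and ex ante efficiency of the relative utilitarian solution. \textit{Theory and Decision}, 84, 547--556.
\item Calvo, E., \& Guti\'errez, E. (1994). Extension of the Perles-Maschler solution to $n$-person bargaining games. \textit{International Journal of Game Theory}, 23, 325--346.
\item Chambers, C. P., \& Green, J. R. (2004). Additive rules for the quasi-linear bargaining problem. Working paper.
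\item Kalai, E., \& Smorodinsky, M. (1975). Other solutions to Nash's bargaining problem. \textit{Econometrica}, 43, 513--518.
\item Molchanov, I. (2008). Convex geometry of max-stable distributions. \textit{Extremes}, 11, 235--259.
\item Myerson, R. B. (1981). Utilitarianism, egalitarianism, and the timing effect in social choice problems. \textit{Econometrica}, 49, 883--897.
\item Nash, J. F. (1950). The bargaining problem. \textit{Econometrica}, 18, 155--162.
\item Owen, G. (1972). Multilinear extensions of games. \textit{Management Science}, 18, P64--P79.
\item Pallaschke, D., \& Rosenm\"uller, J. (2007). A superadditive solution for cephoidal bargaining problems. \textit{International Journal of Game Theory}, 35, 569--590.
\item Peitler, P. (2026). Rational bargaining: Characterization and implementation. arXiv:2609.19932.
\item Perles, M. A. (1982). Non-existence of super-additive solutions for 3-person games. \textit{International Journal of Game Theory}, 11, 151--161.
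\item Perles, M. A., \& Maschler, M. (1981). The super-additive solution for the Nash bargaining game. \textit{International Journal of Game Theory}, 10, 163--193.
\item Peters, H. (1986). Simultaneity of issues and additivity in bargaining. \textit{Econometrica}, 54, 153--169.
\item Pivato, M. (2009). Twofold optimality of the relative utilitarian bargaining solution. \textit{Social Choice and Welfare}, 32, 79--92.
\item Ponsati, C., \& Watson, J. (1997). Multiple-issue bargaining and axiomatic solutions. \textit{International Journal of Game Theory}, 26, 501--524.
\item Shapley, L. S. (1969). Utility comparison and the theory of games. In \textit{La D\'ecision} (pp.\ 251--263). \'Editions du CNRS.
\end{list}

\end{document}
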